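\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\title{Canonical Fano fibrations of relative dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\system}[1]{\left|{#1}\right|}

\begin{document}

\begin{abstract}
We determine the optimal constant in the conjectures of McKernan and Shokurov
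for canonical singularities in relative dimension two.
We prove that the base of a Fano contraction of relative dimension two
from a canonical variety is $1/9$-lc if it is $\bQ$-Gorenstein,
and that every fibre over a point of codimension one
has log canonical threshold at least $1/9$.
The same bound holds for canonical log Calabi--Yau fibrations in rational surfaces.
Examples show that $1/9$ is optimal in each statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The minimal model program transforms a uniruled variety
into a Mori fibre space $f\colon X\to Z$.
In order to continue by induction on dimension,
one needs to control the singularities of $Z$ by those of $X$.
We work over $\bC$ and follow the terminology of \cite{KM98}.
A variety is \textit{$\epsilon$-lc} if all its log discrepancies are at least $\epsilon$,
so that canonical means $1$-lc.
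McKernan conjectured that if $X$ is $\epsilon$-lc,
then $Z$ is $\delta$-lc for some $\delta>0$
depending only on $\epsilon$ and the relative dimension.

Shokurov strengthened this conjecture by means of the canonical bundle formula.
Suppose that $K_X+B\sim_{\bQ,Z}0$.
For a prime divisor $P$ over $Z$,
let $t_P$ be the log canonical threshold, over the generic point of $P$,
of the pull-back of $P$ with respect to the crepant pull-back of $(X,B)$.
The numbers $1-t_P$ are the coefficients of the discriminant b-divisor,
and the conjecture asks for a lower bound $\delta$ of all $t_P$.

Alexeev and Borisov proved the toric case of McKernan's conjecture in \cite{AB14}.
Birkar proved both conjectures in \cite{Bi23}, see also \cite{BC24},
but without an explicit value of $\delta$.
The optimal value is known in relative dimension one.
After the theorem \cite{MP08} of Mori and Prokhorov on terminal three-folds,
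Han, Jiang and Luo showed in \cite{HJL22} that it is $1/2$ for $\epsilon=1$,
and B.~Chen computed it for all $\epsilon\le1$ in \cite{Ch25}.
In relative dimension two,
Mori and Prokhorov proved in \cite{MP09} that a multiple fibre
of a terminal del Pezzo fibration has multiplicity at most six,
and the bound of \cite{Ch23} for toric contractions gives $1/128$ when $\epsilon=1$.
In this paper we find the optimal value for $\epsilon=1$ in relative dimension two.

\begin{theorem}\label{thm:main}
Let $f\colon X\to Z$ be a contraction between normal varieties
whose general fibre is a rational surface,
and $B$ an effective $\bQ$-divisor such that $K_X+B\sim_{\bQ,Z}0$.
Suppose that every prime divisor over $X$ whose centre does not dominate $Z$
has log discrepancy at least one with respect to $(X,B)$.
Then $t_P\ge1/9$ for every prime divisor $P$ over $Z$.
\end{theorem}

\begin{corollary}\label{cor:main}
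Let $f\colon X\to Z$ be a contraction of relative dimension two
such that $X$ is canonical and $-K_X$ is nef and big over $Z$.
\begin{enumerate}
\item
For any prime divisor $P$ on $Z$,
the pair $(X,\frac19f^*P)$ is lc over the generic point of $P$.
\item
If $K_Z$ is $\bQ$-Cartier, then $Z$ is $1/9$-lc.
\end{enumerate}
\end{corollary}

None of these bounds can be improved,
see Examples \ref{exl:fibre} and \ref{exl:base}.

We explain the proof.
The essential case is that of a family of del Pezzo surfaces over a curve.
Suppose that the threshold $t$ is less than $1/9$.
A divisor computing $t$ gives, after a cyclic base change,
a degeneration to a del Pezzo surface $\Sigma$ with T-singularities.
We take a general elephant, that is, a general anti-canonical divisor,
subject to a condition along this divisor, and regard it as an elliptic surface.
Since every non-multiple fibre in Kodaira's list has threshold at least $1/6$,
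this surface must have a multiple fibre,
provided that the base locus of $\system{-K_\Sigma}$ causes no trouble.
Most of our work is spent on this base locus,
starting from the existence of $1$-complements due to Prokhorov \cite{Pr15}.
As in \cite{HJL22} and \cite{Ch25},
the hypothesis on log discrepancies is tested on monomial valuations.

The multiple fibre yields a second degeneration,
with an automorphism of order $m$ which preserves a logarithmic two-form.
This is the situation of the regular multiple fibres in \cite{MP09}, and $m\le6$.
We prove a bound $m/9$ for invariant thresholds on this surface.
The constant $1/9$ is the product of $1/m$ and $m/9$.

Section \ref{sec:special} fixes the notation and states the theorem over a curve.
In Section \ref{sec:GE} we formulate the general elephant Theorem \ref{thm:GE}.
After the local computation in Section \ref{sec:numerical},
it is proved in Sections \ref{sec:one} and \ref{sec:chain}.
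Section \ref{sec:multiple} treats the multiple fibre,
and Section \ref{sec:proof} completes the proof and provides the examples.

\section{Special valuations}\label{sec:special}
Let $o\in Z$ be a germ of a smooth curve with parameter $\varpi$,
$R$ the henselisation of its local ring, and $K$ the fraction field of $R$.
We pass to \'etale neighbourhoods of $o$ freely.
Let $V$ be a smooth del Pezzo surface over $K$.
A \textit{model} is a normal variety projective over $Z$
whose generic fibre is birational to $V$.
By a \textit{valuation} we mean $v=\ord_P/k(v)$,
where $P$ is a component of the central fibre of a model
and $k(v):=\ord_P\varpi$.
We call $k(v)$ the \textit{multiplicity} of $v$.

For a non-zero $\sigma\in H^0(V,-NK_V)$,
we let $S_\sigma$ denote $\frac1N\operatorname{div}\sigma$
as well as its closure in a model, and set
\begin{align*}
A_\sigma(v):=\frac1{k(v)}\Bigl(1+\frac1N
\ord_P\bigl(\sigma^{-1}\otimes(d\varpi/\varpi)^{N}\bigr)\Bigr).
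\end{align*}
Thus $k(v)A_\sigma(v)$ is the log discrepancy
of the log Calabi--Yau sub-pair defined by $\sigma$,
and it is an integer if $N=1$.
We have $A_\sigma(v)-A_{\sigma'}(v)=v(\sigma'/\sigma)/N$.
The value $A_\sigma(v)$ does not change when $v$ is extended
to a finite base change, keeping $v(\varpi)=1$,
by \cite[Proposition 5.20]{KM98}.
The core of this paper is the following.

\begin{theorem}\label{thm:curve}
Let $\beta\in H^0(V,-NK_V)$ be such that $(V,S_\beta)$ is klt.
If $A_\beta(v)\ge1/k(v)$ for all $v$, then $A_\beta(v)\ge1/9$ for all $v$.
\end{theorem}

We say that a valuation $u$ is \textit{special}
if there exists a model $Y$ with generic fibre $V$ and central fibre $mE$
such that $u=\ord_E/m$, the pair $(Y,E)$ is plt and $-K_Y$ is ample.
The next lemma is standard, compare \cite{Ko07} and \cite{LX14}.

\begin{lemma}\label{lem:special}
If $(V,S_\sigma)$ is klt,
then $A_\sigma$ attains its minimum at a special valuation.
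\end{lemma}

\begin{proof}
On a log resolution $W$, write the pull-back of $-K_V$
as the sum of an effective divisor and the restriction of an ample $\bQ$-divisor $H$.
Perturb $H$ by a general small vertical divisor and take a general member.
This gives a pluri-anti-canonical section $\sigma'$ such that, for large $j$,
the function $A_{\sigma^j\sigma'}$ has a unique minimiser,
which also minimises $A_\sigma$.
Hence we may assume that $A_\sigma$ has a unique minimiser, given by $E\subset W$.

Add a multiple of the central fibre to the crepant divisor of $\sigma$
so that $E$ has coefficient one.
Increase to numbers in $(0,1)$ the coefficients of the other vertical components
and of the divisors exceptional over $V$.
By the negativity lemma,
the minimal model program for this pair contracts exactly these divisors.
On the resulting model, $E+S_\sigma$ is a plt boundary and $K+S_\sigma\sim_\bQ0$.
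The ample model of $S_\sigma$ is the required $Y$.
\end{proof}

Let $u$ be special.
Let $Y'$ be the normalised base change of $Y$ by $\tau^m=\varpi$,
and $g$ the covering transformation with $g^*\tau=e^{2\pi i/m}\tau$.
The covering is \'etale in codimension one.
Hence the central fibre $\Sigma$ of $Y'$ is a klt del Pezzo surface,
on which $g$ acts with order $m$.
It has T-singularities,
that is, Du Val points and points $\frac1{dn^2}(1,dnq-1)$
\cite[Proposition 3.10]{KS88}.
We write $k(v)d_u(v)$ for the log discrepancy of $(Y,E)$ at $v$.
Then
\begin{align}\label{eqn:A}
A_\sigma(v)=A_\sigma(u)+d_u(v)-v(S_\sigma).
\end{align}
We let $D_\sigma$ denote the restriction to $\Sigma$ of $S_\sigma\subset Y'$.
The map $H^0(-K_{Y'})\to H^0(-K_\Sigma)$ is surjective
by Kawamata--Viehweg vanishing and \cite[Proposition 5.26]{KM98}.
Hence every $g$-invariant member of $\system{-K_\Sigma}$ is of the form $D_\sigma$,
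and its eigenvalue determines $A_\sigma(u)$ modulo $\bZ$.
If $g^*x=e^{2\pi ic}x$, then we call $c(x):=c\in\bQ/\bZ$ the \textit{class} of $x$.

From now until the end of Section \ref{sec:multiple},
we suppose that $\beta$ is a counter-example to Theorem \ref{thm:curve}.
We fix a special valuation $u$ minimising $A_\beta$, and set
\begin{align*}
t:=A_\beta(u)<1/9.
\end{align*}
The symbols $Y$, $Y'$, $\Sigma$ and $g$ refer to this $u$.
By (\ref{eqn:A}), every valuation satisfies
\begin{align}\label{eqn:H}
d_u(v)\ge1/k(v)-t.
\end{align}

\section{General elephants}\label{sec:GE}
For a real number $s$, we consider the lattice
\begin{align*}
M_s:=\{\sigma\in H^0(V,-K_V)\mid A_\sigma(u)\le s\}\cup\{0\}
\end{align*}
over $R$.
We set $A_s:=\max_{\sigma\in M_s}A_\sigma$ and $\lambda_s:=\inf A_s\le s$.
We say that $M_s$ is \textit{good}
if $A_s(v)\ge1$ for every $v$ of multiplicity one.

Let $W$ be a log resolution of $S_\beta$ and the central fibre
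on which $M_s$ generates an invertible sheaf.
By a general element of $M_s$ we mean a general $\bC$-linear combination of a basis.
Its divisor on $V$ is a smooth curve of genus one.

\begin{lemma}\label{lem:Kodaira}
Let $\sigma\in M_s$ be general and set $S:=S_\sigma$.
\begin{enumerate}
\item\label{itm:u0}
There exists a special valuation $u_0$ which minimises
$\theta A_\beta+(1-\theta)A_\sigma$ for all small $\theta\ge0$.
It satisfies $A_\sigma(u_0)=A_s(u_0)=\lambda_s$.
\item\label{itm:point}
Suppose that $S$ has a $K$-point.
Then $\lambda_s=j+c$, where $j\in\bZ$
and $c$ is the log canonical threshold of the Kodaira fibre of $S$.
Each component of multiplicity one of that fibre
is a component of $S\cap P$ for a vertical $P\subset W$
of multiplicity one with $A_s(\ord_P)=j+1$.
In particular, $\lambda_s\ge1/6$ if $M_s$ is good.
\item\label{itm:nopoint}
Suppose that $S$ has no $K$-point.
Then $\lambda_s\in\bZ$.
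On the surface $\Sigma_0$ associated with $u_0$,
the automorphism $g_0$ has no fixed point on $D_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bertini's theorem, $W$ is also a log resolution of $S$,
and $A_\sigma=A_s$ at every valuation whose centre on $W$ is not contained in $S$.
For a small rational $\theta>0$,
a minimiser of $\theta A_\beta+(1-\theta)A_\sigma$ also minimises $A_\sigma$,
and its centre is a stratum of the central fibre.
Thus (\ref{itm:u0}) follows from Lemma \ref{lem:special}.

The residue $\omega$ of $\sigma^{-1}\otimes d\varpi/\varpi$ along $S$
defines a function $A_\omega$ on the valuations of $K(S)$ in the same way.
The pair $(\Sigma_0,D_\sigma)$ is lc by adjunction.
Hence $D_\sigma$ is a semi-stable reduction of $S$,
and $\min A_\omega=A_\sigma(u_0)=\lambda_s$.
Let $F$ be the central fibre of the relatively minimal model of $S$,
for which we refer to \cite[Chapter V]{BHPV04}.

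If $S$ has a $K$-point, then $F$ is not multiple and $\operatorname{div}\omega=jF$.
Hence $\min A_\omega=j+c$,
and $A_\omega=j+1$ on the components of multiplicity one.
Since the closure of $S$ in $W$ dominates the minimal model,
(\ref{itm:point}) follows from adjunction and the inequality $c\ge1/6$.

Otherwise $F=lF_0$ with $l\ge2$, where $F_0$ is smooth or a cycle,
and $\operatorname{div}\omega=(l-1)F_0+jF$.
Hence $\min A_\omega=j+1$.
The generator of the Galois group acts on a semi-stable reduction
by a translation of order $l$, or by a rotation of the cycle of order $l$.
This proves (\ref{itm:nopoint}).
\end{proof}

\begin{theorem}\label{thm:GE}
One of the following holds.
\begin{enumerate}
\item\label{itm:GEa}
$M_t$ is good.
\item\label{itm:GEb}
$M_{7/36}$ is good and $\lambda_{7/36}\le1/7$.
Moreover there exists $\sigma_0\in H^0(V,-K_V)$ such that
$A_{\sigma_0}(u)=\min A_{\sigma_0}=0$,
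the curve $S_{\sigma_0}$ is smooth, and $D_{\sigma_0}$ is a cycle of rational curves.
\end{enumerate}
\end{theorem}

Here a cycle may be an irreducible nodal curve.
The theorem is a question about the base locus, for the following reason.

\begin{lemma}\label{lem:free}
If $k(v)=1$ and the centre of $v$ on $\Sigma$
is not contained in $\Bs\system{-K_\Sigma}$, then $A_t(v)\ge1$.
\end{lemma}

\begin{proof}
Take $\sigma$ such that $D_\sigma$ does not contain the centre,
and multiply it by a power of $\varpi$ so that $t-1<A_\sigma(u)\le t$.
The integer $A_\sigma(v)=A_\sigma(u)+d_u(v)$ is positive by (\ref{eqn:H}).
\end{proof}

In particular Theorem \ref{thm:GE} holds if $\Sigma$ is Gorenstein of degree at least two.
In the rest of this section we suppose that $\Sigma$ is not Gorenstein.

By \cite[Theorem 4.1]{Pr15},
a del Pezzo surface with T-singularities has a member $D\in\system{-K_\Sigma}$
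such that $(\Sigma,D)$ is lc.
In our case any such $D$ is a cycle of rational curves.
Every point $p$ of index $n\ge2$ is a node of $D$, at which
\begin{align*}
\Sigma=(xy=z^{dn})/\tfrac1n(1,-1,q),\qquad D=(z=0),\qquad 0<q<n.
\end{align*}
Let $\cL$ be the cokernel of the map $\cO_\Sigma\to\cO_\Sigma(-K_\Sigma)$ given by $D$.
Its sections lift to $\Sigma$, and $h^0(\cL)=K_\Sigma^2$.
At $p$ we have $\cL=x^q\bC\{x^n\}\oplus y^{n-q}\bC\{y^n\}$.
Hence $\cL$ is the direct image of an invertible sheaf
on the chains obtained by cutting $D$ at the non-Gorenstein points.
Its degree on a component $C$ is obtained from $(-K_\Sigma\cdot C)>0$
by subtracting $q/n$ or $1-q/n$ for each non-Gorenstein end.
This degree is non-negative unless $C$ is a chain by itself and the degree is $-1$.
Therefore $\Bs\system{-K_\Sigma}$ consists of the non-Gorenstein points
and the components of degree $-1$,
and $\cL$ is globally generated on the other chains.

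\begin{lemma}\label{lem:invariant}
There exists a $g$-invariant lc member of $\system{-K_\Sigma}$
except in the following case:
$K_\Sigma^2=1$, the base locus is a single point $p$ of type $\frac14(1,1)$,
and the pencil $\system{-K_\Sigma}$ has exactly two non-lc members, both invariant.
\end{lemma}

\begin{proof}
First, a member which is lc at one non-Gorenstein point $p$ is lc everywhere.
Indeed, its crepant pull-back $\tilde D\ge0$ to the minimal resolution
has a reduced node over $p$.
If this node separated $\tilde D$ into $D_1$ and $D_2$,
then $D_1\cdot(K+D_1)=-1$ would be odd.
Hence the node lies on a reduced loop $D'\le\tilde D$.
Riemann--Roch gives $h^0(K+D')>0$, whence $D'=\tilde D$.
As its arithmetic genus is one, it is a nodal cycle.

If $dn>2$, then a member is lc at $p$ if and only if $z$ appears in its equation.
The non-lc members then form a $g$-invariant hyperplane,
and some eigenvector lies outside it.

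If $dn=2$, then the condition is that the linear part in $x,y,z$
is non-degenerate as a quadratic form on the uniformising plane.
Let $U\ni z$ be the space of these linear parts.
If $U$ is $\langle z\rangle$, $\langle x,z\rangle$ or $\langle y,z\rangle$,
then we again have a hyperplane.
If $U=\langle x,y,z\rangle$, then the non-lc members form an invariant quadric of rank three,
and a diagonalisable similitude of a non-degenerate ternary form
has a non-isotropic eigenvector.
In the remaining case, the two branches at $p$ are the ends of one chain of degree zero.
Then $K_\Sigma^2=1$ and the pencil has two non-lc members.
If $g$ exchanges them, then every invariant member is lc.
\end{proof}

\section{Numerical results}\label{sec:numerical}
We apply (\ref{eqn:H}) at a point $p\in\Sigma$ of index $n\ge2$.
Let $\varepsilon$ be $1$ or $2$.
Suppose that $g^\varepsilon$ fixes $p$, and that the germ $p\in Y'$ is
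\begin{align}\label{eqn:local}
(xy=F(z,\tau))/\tfrac1n(1,-1,q,0),
\end{align}
where $x,y,z$ are semi-invariant under a lift of $g^\varepsilon$.
Their classes are then defined modulo $1/\varepsilon$.
Since $V$ is smooth, $F(0,\tau)$ is a unit times $\varpi^\delta$ for some $\delta>0$.
We set
\begin{align*}
\varphi(h):=\min\{lh+c\mid z^l\varpi^c\textrm{ appears in }F\}.
\end{align*}
Every such $l$ is divisible by $n$, whence $\min\{\delta,nh\}\le\varphi(h)\le\delta$.

For rational $h>0$ and $0\le a\le\varphi(h)$,
let $v(a,h)$ be the valuation which is monomial in $x,z,\tau$
and takes the values $a$, $\varphi(h)-a$, $h$ on $x$, $y$, $z$.
Its value on a function is the least value of a term
in the expansion by the monomials $x^iz^l\tau^j$ and $y^iz^l\tau^j$.
The form $dx\,dz\,d\tau/xz\tau$ generates the log canonical sheaf of $\Sigma+(z=0)$.
Hence the $v(a,h)$ are exactly the vertical lc places of this pair, other than $u$,
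whose centres contain $p$.
Moreover $d_u(v(a,h))=h$.

For a positive multiple $k$ of $\varepsilon$, we call $(a,h)$ \textit{$k$-admissible} if
\begin{align*}
(a,h)\in(c(x),c(z))+\bZ\cdot\tfrac1{kn}(1,q)+\tfrac1k\bZ^2.
\end{align*}
This says that the invariant monomials have values in $\frac1k\bZ$.
Thus it implies that the multiplicity of $v(a,h)$ divides $k$,
and the converse holds if $k=\varepsilon=1$.
The admissible heights $h$ form a coset of $\frac1{kn}\bZ$.
For each of them, the admissible $a$ form a coset of $\frac1k\bZ$,
and $\varphi(h)\equiv\delta$ modulo $1/k$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item\label{itm:height}
If $(a,h)$ is $k$-admissible with $h>0$ and $0\le a\le\varphi(h)$, then $h\ge1/k-t$.
\item\label{itm:small}
If $\delta\le1/k$, then $\varphi(h)=\delta$ for every $k$-admissible height $h>0$.
\item\label{itm:large}
If $\delta>1/k$, then $\min\{\delta,2/k\}>n(1/k-1/9)$.
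\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{itm:height}) is (\ref{eqn:H}),
and (\ref{itm:small}) follows from the congruence for $\varphi(h)$.
For (\ref{itm:large}), let $\bar\delta\in(0,1/k]$ be the residue of $\delta$ modulo $1/k$,
and $h$ the least admissible height with $nh>\bar\delta$.
Then $nh\le\bar\delta+1/k\le\min\{\delta,2/k\}$.
We have $\varphi(h)>\bar\delta$, whence $\varphi(h)>1/k$
and (\ref{itm:height}) applies to $h$.
\end{proof}

\begin{lemma}\label{lem:index2}
If $n=2$ and $\varepsilon=1$, then $\delta\le1/2$.
\end{lemma}

\begin{proof}
Otherwise $\delta>7/9$ by Lemma \ref{lem:local}(\ref{itm:large}).
Take the $1$-admissible $(a,h)$ with $0\le a<1$ and $0<h\le1/2$.
We use Lemma \ref{lem:local}(\ref{itm:height}) repeatedly.

Suppose that $h\le7/18$.
Then $h+1/2<1-t$, whence $\varphi(h+1/2)<1$ and $\delta<1$.
Thus $\varphi=\delta>1/2$ at both $h$ and $h+1/2$.
At one of these heights an admissible value lies in $[0,1/2]$, which is a contradiction.

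Suppose that $h>7/18$.
Then $a>\varphi(h)>7/9$.
The pair $(a-3/4,h-1/4)$ is $2$-admissible, and
$0<a-3/4<1/4<\varphi(h-1/4)$.
This contradicts $h-1/4<1/2-t$.
\end{proof}

\section{Case of degree one}\label{sec:one}
\begin{theorem}\label{thm:one}
$\Sigma$ is neither a Gorenstein surface of degree one
nor the exception in Lemma \textup{\ref{lem:invariant}}.
\end{theorem}

In both cases $\Sigma$ is a sextic in $\bP(1,1,2,3)$ with coordinates $x_1,x_2,y,z$.
In the Gorenstein case this is classical, and the equation contains $z^2$ and $y^3$.
In the other case let $x_1,x_2$ define the two non-lc members.
The anti-canonical ring is Cohen--Macaulay with the Hilbert series of a sextic,
and $x_1,x_2$ is a regular sequence.
The quotient ring restricts injectively to the subscheme
$\operatorname{Spec}\bC[z]/(z^2)$ which they cut out on the index-one cover at $p$.
Hence it is $\bC[y,z]/(z^2)$, and $\Sigma$ is a sextic.
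Since the cover has type $A_1$, the equation contains $z^2$ and $x_1x_2y^2$.
In both cases we lift the coordinates and the equation to semi-invariants on $Y'$.
We write $\{\ \}$ for the fractional part.

\begin{lemma}\label{lem:chart}
Let $x,y,z$ be the coordinates of the chart $x_1=1$ or $x_2=1$, and $k$ a positive integer.
Give them the weights $w_x:=\{kc(x)\}$, $w_y:=\{kc(y)\}$, $w_z:=\{kc(z)\}$.
If a non-constant monomial in the equation of $\Sigma$ has weight $w<1$, then
\begin{align*}
\kappa:=w_x+w_y+w_z-w\ge1-kt.
\end{align*}
\end{lemma}

\begin{proof}
Set $\varpi_k:=\varpi^{1/k}$.
Substitute $\varpi_k^{w_x}x'$, $\varpi_k^{w_y}y'$, $\varpi_k^{w_z}z'$ for $x,y,z$
in the equation of $Y'$, and divide by $\varpi_k^{w}$.
By semi-invariance, $x',y',z'$ and the new equation are defined over $K(\varpi_k)$.
The coefficients have order at least $-w>-1$ in $\varpi_k$,
so they are integral, and that of a non-constant monomial is a unit.
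We obtain a flat hypersurface with non-empty central fibre.
Let $v$ be given by a component of the central fibre of its normalisation,
along which $\varpi_k$ has order $e$.

Let $\sigma$ be the standard generator of $-K_{Y'}$ on the chart.
Since $\varpi^{Nt}\beta/\sigma^N$ is regular on the chart,
$A_\beta(v)\le t+A_\sigma(v)$.
The residue form of the new hypersurface has order at most zero at $v$,
whence $A_\sigma(v)\le\kappa/k+(1-e)/ke$.
The lemma follows from $A_\beta(v)\ge1/ke$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:one}}]
Suppose that $\Sigma$ is Gorenstein.
We may assume that $y,z$ have class zero
and that $x_1,x_2$ have classes $0\le\alpha_1\le\alpha_2<1$.
The monomial valuation with weights $(\alpha_1,\alpha_2)$ at the base point
has multiplicity one, whence $\alpha_1+\alpha_2>8/9$ by (\ref{eqn:H}).

Let $a=\{k\alpha_i\}$, and let $b$ be the other fractional part.
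In the chart $x_i=1$ the weights are $\{b-a\}$, $\{-2a\}$, $\{-3a\}$.
One of $z^2$ and $y^3$ has weight less than one in the following ranges,
and Lemma \ref{lem:chart} gives
\begin{align}
\{b-a\}+a&\ge1-kt&&\textrm{if }1/6<a\le2/3,\label{eqn:r1}\\
\{b-a\}+a-1&\ge1-kt&&\textrm{if }5/6<a.\label{eqn:r2}
\end{align}
If $\alpha_2>5/6$, then (\ref{eqn:r2}) for $a=\alpha_2$ gives $\alpha_1>8/9$,
and (\ref{eqn:r2}) fails for $a=\alpha_1$.
Hence $\alpha_2\le5/6$ and $\alpha_1>1/18$.
Now (\ref{eqn:r1}) fails for $a=\{k\alpha_1\}$ in every case,
because $a\le b<1-kt$ as in the table.
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
$\alpha_1$ & $k$ & $a$ & $b$\\
\hline
$(2/3,5/6]$ & $2$ & $(1/3,2/3]$ & $[a,2/3]$\\
$(1/6,2/3]$ & $1$ & $(1/6,2/3]$ & $[a,5/6]$\\
$(1/12,1/6]$ & $2$ & $(1/6,1/3]$ & $(4/9,2/3]$\\
$(1/18,1/12]$ & $3$ & $(1/6,1/4]$ & $(5/12,1/2]$\\
\hline
\end{tabular}
\end{center}

Suppose next that $\Sigma$ is the exception in Lemma \ref{lem:invariant}.
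We may assume that $x_1,x_2,y,z$ have classes $\gamma+\omega$, $\gamma-\omega$, $0$, $\gamma$
with $0\le\omega\le1/2$.
The germ at $p$ has the form (\ref{eqn:local}) with $\varepsilon=1$
and $\delta\equiv2\gamma$ modulo $\bZ$.
By Lemma \ref{lem:index2}, $\delta\le1/2$.
The $1$-admissible heights $\delta/2$ and $(\delta+1)/2$ are at most $3/4$.
Hence by Lemma \ref{lem:local},
$\gamma+\omega$ is not congruent modulo $1/2$ to an element of $[0,\delta]$.
This means that $\delta<2\omega<1-\delta$.

We apply Lemma \ref{lem:chart} with $k=1$.
If $\omega\le1/6$, then the chart $x_2=1$ has weights
$(2\omega,2\omega-\delta,3\omega-\delta)$, and $z^2$ gives $\kappa=\omega$.
If $\omega>1/6$, then the chart $x_1=1$ has
$w_x=1-2\omega$, $w_y=1-\delta-2\omega<\omega+1/2$ and $w_z=\{w_y-\omega\}$.
We use $z^2$ if $w_y\ge\omega$ and $xy^2$ if $w_y<\omega$,
and obtain $\kappa=1-\omega$.
In each case $\kappa<1-t$, which is a contradiction.
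\end{proof}

\section{Chains of base curves}\label{sec:chain}
In this section we complete Theorem \ref{thm:GE}.
We may assume that $\Sigma$ is not Gorenstein
and that $D=D_{\sigma_0}$ is an invariant lc member.
Adding to $\sigma_0$ a general section multiplied by a high power of $\varpi$,
we may assume that $S_0:=S_{\sigma_0}$ is smooth.
By inversion of adjunction \cite{Ka07}, $u$ minimises $A_{\sigma_0}$.

The centre on $\Sigma$ of a valuation of multiplicity one is $g$-invariant.
Hence if $g$ rotates the cycle $D$ non-trivially,
then $M_t$ is good by Lemma \ref{lem:free}.
Otherwise $g$ acts on the dual graph trivially or by a reflection,
and accordingly on $H^0(\omega_D)$ by $1$ or $-1$.
We normalise $\sigma_0$ as follows.
\begin{itemize}
\item[(I)]
The action is trivial. We take $A_{\sigma_0}(u)=0$ and $\varepsilon:=1$.
\item[(II)]
The action is a reflection. We take $A_{\sigma_0}(u)=-1/2$ and $\varepsilon:=2$.
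\end{itemize}
We call $v$ \textit{critical} if $k(v)=1$, $A_{\sigma_0}(v)=0$
and its centre lies in the base locus.
Every other $v$ of multiplicity one satisfies $A_t(v)\ge1$.
Hence we may assume that a critical valuation exists.

Let $\Gamma$ be a connected component of the base locus
which contains the centre of a critical valuation.
It is a chain of non-Gorenstein points $p_1,\ldots,p_r$
joined by curves $C_1,\ldots,C_{r-1}$.
Let $C_0$ and $C_r$ be the branches of $D$ which leave $\Gamma$ at $p_1$ and $p_r$.
By the equivariant Morse lemma, $Y'$ has the form (\ref{eqn:local}) at $p_i$,
where $S_0=(z_i=0)$ and the $x_i$- and $y_i$-axes are $C_{i-1}$ and $C_i$.
We attach the index $i$ to the data at $p_i$, and set $\mu_i:=q_i/n_i$.
Since $\cL$ has degree $-1$ on $C_i$, we have $\mu_{i+1}-\mu_i=(-K_\Sigma\cdot C_i)$.
Thus
\begin{align*}
0<\mu_1<\cdots<\mu_r<1.
\end{align*}

Join intervals $I_i$ of lengths $n_i\delta_i$ to form an interval $I=[\xi_L,\xi_R]$.
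We associate with $a\in[0,\delta_i]$ the point $\xi\in I_i$
at distance $n_ia$ from the left end of $I_i$.
We write $v_{\xi,h}$ for $v(a,h)$ when $\varphi_i(h)=\delta_i$.
At the common end of $I_i$ and $I_{i+1}$,
this is the monomial valuation along $C_i$, and we define it for all $h>0$.

Let $\psi$ be a continuous function on $I$ with slope $-\mu_i$ on $I_i$.
We can place $I$ in $\bR$ and choose the additive constant of $\psi$ so that
\begin{align}\label{eqn:lattice}
(a,h)\textrm{ is $k$-admissible}\iff
\xi\in\tfrac1k\bZ\textrm{ and }h+\psi(\xi)\in\tfrac1k\bZ.
\end{align}
Indeed, on $I_i$ it suffices to have
$\xi\equiv n_ia-c(x_i^{n_i})$ and $\psi\equiv-q_ia-c(z_i/x_i^{q_i})$ modulo $1/\varepsilon$.
The action of $g^\varepsilon$ on $C_i\cong\bP^1$ and on $\cL|_{C_i}\cong\cO(-1)$ shows that
$c(y_i^{-n_i})=c(x_{i+1}^{n_{i+1}})$ and $c(z_iy_i^{q_i})=c(z_{i+1}/x_{i+1}^{q_{i+1}})$.
Since $c(x_iy_i)=\delta_i$, the requirements agree at the common ends.
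We are still free to add elements of $\frac1\varepsilon\bZ$ to $\xi$ and $\psi$.
Reversing the chain replaces $\mu_i$ by $1-\mu_i$ and $\psi(\xi)$ by $\psi(-\xi)-\xi$.

\begin{lemma}\label{lem:walk}
Let $k$ be a positive multiple of $\varepsilon$.
\begin{enumerate}
\item\label{itm:near}
If $\xi\in I_i\cap\frac1k\bZ$ and $\delta_i\le1/k$, then $\psi(\xi)\in[0,t]+\frac1k\bZ$.
\item\label{itm:n3}
If $n_i\ge3$, then $\delta_i\le1/4$.
\item\label{itm:walk}
Let $\xi\in\frac1k\bZ$ satisfy $\psi(\xi)\in[0,t]$.
Suppose that $\delta_i\le1/k$ and $\mu_i\le\mu$ whenever $I_i$ meets $[\xi_L,\xi)$,
where $t+\mu/k<1/k$.
Then $\psi(\xi_L)\le t+\mu/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{itm:near}) is Lemma \ref{lem:local}(\ref{itm:height}), (\ref{itm:small})
applied to the least admissible height at $\xi$.

For (\ref{itm:n3}), suppose that $\delta_i>1/4$.
Lemma \ref{lem:local}(\ref{itm:large}) gives $n_i=3$ and $\delta_i>5/12$ for $k=4$,
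and $\delta_i\le1/2$ for $k=2$.
Then $I_i$ contains two consecutive points of $\frac12\bZ$.
The values of $\psi$ at them differ by $1/6$ or $1/3$,
which contradicts (\ref{itm:near}).

For (\ref{itm:walk}), move to the left from $\xi$ by steps of length $1/k$.
Each step increases $\psi$ by at most $\mu/k$,
so by (\ref{itm:near}) the value stays in $[0,t]$ after each complete step.
\end{proof}

We next describe sections along $\Gamma$.
Let $\rho_\xi$ be the valuation on $S_0$ with values $a$ and $\delta_i-a$ on $x_i$ and $y_i$.
For $\sigma\in H^0(V,-K_V)$ not vanishing identically on $S_0$, we set
\begin{align*}
T_\sigma(\xi):=A_\sigma(u)-\rho_\xi(S_\sigma)-\psi(\xi).
\end{align*}
Then $T_\sigma+\psi\le A_\sigma(u)$, and (\ref{eqn:A}) gives
\begin{align}\label{eqn:T}
A_\sigma(v_{\xi,h})\ge h+\psi(\xi)+T_\sigma(\xi),
\end{align}
with equality for large $h$.
In particular $T_\sigma(\xi)\in\frac1\varepsilon\bZ$ if $\xi\in\frac1\varepsilon\bZ$.
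On $I_i$, the term $x_i^{q_i-n_ij}$ or $y_i^{n_ij-q_i}$ in the equation of $S_\sigma$
contributes the slope $j$.
Together with $\cL|_{C_i}\cong\cO(-1)$,
this shows that $T_\sigma$ is convex with integral slopes.
The initial form of $\sigma$ at $\rho_\xi$ is a Laurent polynomial in one variable,
whose extreme exponents are the two slopes at $\xi$.
Its roots in $\bC^\times$ are the reductions of the points of $S_\sigma\cap S_0$ lying over $\xi$.

There exists $\sigma$ which generates $\cL$ at $p_1$ on the branch $C_0$.
For such a $\sigma$, the function $T_\sigma$ starts with slope zero.
Comparing classes in the invariant function $\sigma/\sigma_0$, we obtain
\begin{align}\label{eqn:left}
T_\sigma\ge T_\sigma(\xi_L)=A_\sigma(u)-\psi(\xi_L)\in\tfrac1\varepsilon\bZ.
\end{align}

\begin{lemma}\label{lem:ray}
Suppose that $0$ is an interior point of $I$ and that $\eta:=\psi(0)\in[0,t]$.
If $0$ is interior to some $I_i$, suppose further that $\delta_i\le1/3$
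and that $c\equiv\delta_i+l\eta$ modulo $\bZ$ for every term $z_i^l\varpi^c$ of $F_i$.
Then $\lambda_s\le1/7$,
where $s=4/9$ in case \textup{(I)} and $s=1/4$ in case \textup{(II)}.
\end{lemma}

\begin{proof}
Set $h:=1/7-\eta$.
In the interior case, write $c=\delta_i+l\eta-e$.
If $e\ge1$, then $c\ge0$ gives $l>9e-3$, whence $l\ge7e$.
Thus $lh+c=\delta_i+l/7-e\ge\delta_i$, and $v_{0,h}$ is defined.

Let $\sigma\in M_s$, and expand the equation of $S_\sigma$ in powers of $z_i$.
Then $A_\sigma(v_{0,h})$ is the maximum of numbers $j-l(h+\eta)=j-l/7$,
where $l+1\ge0$ is the exponent of $z_i$.
Here $j\in\frac1\varepsilon\bZ$ by (\ref{eqn:lattice}) and semi-invariance,
and $j-l\eta\le s$ because the coefficient of $z_i^{l+1}$ has non-negative value.
If $j\le0$, then $j-l/7\le1/7$.
If $j\ge1$, then $l\ge9j-3$ and $j-l/7\le1/7$.
If $j=1/2$, then we are in case (II), so $l\ge3$ and $j-l/7\le1/14$.
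\end{proof}

\begin{theorem}\label{thm:I}
In case \textup{(I)}, Theorem \textup{\ref{thm:GE}(\ref{itm:GEb})} holds.
\end{theorem}

\begin{proof}
Let $v$ be a critical valuation with centre in $\Gamma$.
It is an lc place of $\Sigma+S_0$, so $v=v(a,h)$ for a $1$-admissible pair at some $p_i$.
All $\delta_i$ are at most $1/2$ by Lemmata \ref{lem:index2} and \ref{lem:walk}(\ref{itm:n3}).
Hence we may normalise so that $v=v_{0,h}$ and $\eta:=\psi(0)\in[0,t]$.
The point $0$ is interior to $I$, and $h+\eta$ is a positive integer.
Set
\begin{align*}
w_L:=\psi(\xi_L),\qquad w_R:=\psi(\xi_R)+\xi_R.
\end{align*}
By (\ref{eqn:left}) and its mirror image,
there exist $\sigma_L\in M_{w_L}$ and $\sigma_R\in M_{w_R}$ such that
$T_{\sigma_L}\ge0$ and $T_{\sigma_R}(\xi)\ge\xi$,
with equality near $\xi_L$ and near $\xi_R$ respectively.
Both have $A(v)\ge1$ by (\ref{eqn:T}).

\begin{step}\label{stp:I1}
\itshape
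$M_{4/9}$ is good and $\lambda_{4/9}\le1/7$.
\end{step}

After reversing the chain if necessary, $\mu_i\le1/2$ on the left of $0$.
Lemma \ref{lem:walk}(\ref{itm:walk}) for $k=2$ gives $w_L\le t+1/4<4/9$.
This applies to every critical valuation, so $M_{4/9}$ is good.

For Lemma \ref{lem:ray}, the congruence holds by semi-invariance.
It remains to exclude that $0$ is interior to $I_i$ with $n_i=2$ and $\delta_i>1/3$.
In that case $\delta_i>4/9$ by Lemma \ref{lem:local}(\ref{itm:large}),
and $\pm1/2\notin I_i$ by Lemma \ref{lem:walk}(\ref{itm:near}).
Hence $-1/3\in I_i$, and it corresponds to some $a<1/12$.
The pair $(a,1/6-\eta)$ is $3$-admissible,
and $\varphi_i(1/6-\eta)\ge\delta_i-1/3>a$.
This contradicts Lemma \ref{lem:local}(\ref{itm:height}).

\begin{step}\label{stp:I2}
\itshape
$\max\{w_L,w_R\}>4/9$.
\end{step}

Suppose that $w_L\le w_R\le4/9$.
Every $\sigma\in M_{4/9}$ has $T_\sigma(0)\le0$.
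Consider the space of initial forms at $\rho_0$ of those with $T_\sigma(0)=0$.
The form of $\sigma_L$ has lowest exponent $0$,
and that of $\sigma_R$ has highest exponent $1$.
The former has degree at most one,
because $T_{\sigma_L}(\xi_R)\le w_L-\psi(\xi_R)\le\xi_R$.
Hence a general form in this space has a simple root in $\bC^\times$.
Since $\rho_0$ has multiplicity one, this root lifts to a $K$-point of $S_\sigma\cap S_0$.
This contradicts Step \ref{stp:I1} and Lemma \ref{lem:Kodaira}(\ref{itm:point}).

\begin{step}
\itshape
If $w_L>4/9$, then $w_R<7/36$.
\end{step}

We have $\xi_L<-1/3$.
Set $k:=2$ if $\xi_L\le-1/2$, and $k:=3$ otherwise.
An interval $I_i$ containing $-1/k$ has $\delta_i\le1/k$.
Indeed, if $k=3$ and $n_i=2$,
then $I_i$ either contains $0$ in its interior or has length less than $1/2$.
By Lemma \ref{lem:walk}(\ref{itm:near}),
$\psi(-1/k)\le t$ or $\psi(-1/k)\ge1/k$.

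The first alternative gives $w_L<t+1/6$ if $k=3$.
If $k=2$, it gives $\mu_i\le2t$ on the left of $-1/2$,
whence $w_L\le2t$ by Lemma \ref{lem:walk}(\ref{itm:walk}).
Thus the second alternative holds,
and $\mu_i\ge1-k\eta\ge1-3t$ on the right of $0$.
There $n_i\ge4$ and $\delta_i\le1/4$.
The mirror image of Lemma \ref{lem:walk}(\ref{itm:walk}) for $k=4$
gives $w_R\le t+3t/4<7/36$.

Therefore $\min\{w_L,w_R\}<7/36$ for every critical valuation, and $M_{7/36}$ is good.
Finally $\lambda_{7/36}\le\lambda_{4/9}\le1/7$.
\setcounter{step}{0}
\end{proof}

\begin{theorem}\label{thm:II}
In case \textup{(II)}, there exists no critical valuation.
\end{theorem}

\begin{proof}
Suppose the contrary, and take $\Gamma$ as above.
The automorphism $g$ reverses $\Gamma$, so $\mu_i+\mu_{r+1-i}=1$.
The middle of $\Gamma$ is either a curve $C$ or a point $p$ of index two.

\begin{step}\label{stp:II1}
\itshape
We may normalise so that the mid-point of $I$ is $0$ and $\eta:=\psi(0)\in[0,t]$.
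The critical valuations centred in $\Gamma$ are valuations $v_h$
with $d_u(v_h)=h+1/2$, where $h>0$ and $h+\eta\in\frac12\bZ$.
\end{step}

A critical valuation has log discrepancy $1/2$ with respect to $(Y,E+S_0)$.

Suppose that the middle is $C$.
At each of the two fixed points on $C$,
take semi-invariant coordinates $x,z,\tau$ with $S_0=(z=0)$.
Then $c(x)=1/2$.
Hence the critical valuations are the monomial ones with
$v(x)=1/2$ and $v(z)=h\equiv c(z)$.
The two values of $c(z)$ differ by $1/2$, because $\cL|_C\cong\cO(-1)$.

Suppose that the middle is $p$.
Write the equation as $x_1^2-x_2^2=F(z,\tau)$,
where $x_1,x_2,z$ are semi-invariant under a lift of $g$ and $c(x_1)-c(x_2)=1/2$.
For $v$ of multiplicity one, the values of $x_1,x_2,z$ are congruent to their classes
for one of the two lifts.
Say $v(x_1)<v(x_2)$.
The form $dx_2\,dz\,d\tau/x_1z\tau$ shows that the log discrepancy is at least
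$v(x_2)-v(x_1)\ge1/2$.
Equality holds if and only if $v$ is monomial in $x_2,z,\tau$ with
$v(z)=h$, $v(x_1)=\varphi(h)/2$ and $v(x_2)=(\varphi(h)+1)/2$.
Conversely, for any positive $h\equiv c(z)$ modulo $1/2$,
we can choose the lift and the order of $x_1,x_2$
so that these values are congruent to the classes.

In both cases the heights $h\equiv c(z)$ modulo $1/2$
are the $2$-admissible heights at the mid-point.
The least of them is at least $1/2-t$ by (\ref{eqn:H}).
This proves Step \ref{stp:II1}.

\begin{step}\label{stp:II2}
\itshape
$w:=\psi(\xi_L)$ satisfies $0<w<1/4$, and $\lambda_{1/4}\le1/7$.
\end{step}

Suppose that the middle is $p$.
Every term $z^l\varpi^c$ of $F$ has $l$ even,
so $c=\delta+l\eta-e$ with $e\in\bZ$ by semi-invariance under $g$.
We claim that $\delta\le1/4$.
If $1/4<\delta\le1/2$, then $(a,h)=(\delta/2-1/8,1/8-\eta)$ is $4$-admissible,
and $0<a\le\delta-1/4\le\varphi(h)$.
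If $\delta>1/2$, then take $h=1/4-\eta$,
for which the $2$-admissible $a$ are $\delta/2+1/4$ modulo $1/2$.
Write $\varphi(h)=\delta+l/4-e$.
If $l\equiv2$ modulo $4$, then $a=\varphi(h)/2$ is admissible.
Otherwise $\varphi(h)\ge\min\{\delta,4h\}>1/2$.
Every case contradicts Lemma \ref{lem:local}(\ref{itm:height}), and the claim follows.

Whatever the middle is, all $\delta_i$ are now at most $1/4$.
Lemma \ref{lem:walk}(\ref{itm:walk}) gives $w\le t+1/8<1/4$,
and Lemma \ref{lem:ray} applies.

\begin{step}
\itshape
We derive a contradiction.
\end{step}

There is exactly one $v_h$ for each $h$.
Indeed, at $p$ we have $2h>\delta$, so $x_1$ has leading term a multiple of $\varpi^{\delta/2}$,
and the two signs are exchanged by $\bmu_2$.
In both cases $v_h$ is the Gauss extension in $z$ of a valuation on $S_0$
given by a disc of logarithmic radius $1/2$ in a residue class of $\rho_0$.

Let $\sigma_1$ generate $\cL$ at one end of $\Gamma$, and hence at both.
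The slopes of $T_{\sigma_1}$ go from $0$ to $1$,
so $\sigma_1$ has exactly one zero on $S_0$ over $I$.
By symmetry it lies over $0$,
and its reduction $Q$ is fixed by the involution which $g$ induces
on the residue field of $\rho_0$.
We obtain $v_h(S_{\sigma_1})\le\rho_0(S_{\sigma_1})+1/2$, whence by (\ref{eqn:left})
\begin{align}\label{eqn:vh}
A_{\sigma_1}(v_h)\ge h+\eta+A_{\sigma_1}(u)-w.
\end{align}

Suppose first that we can take $A_{\sigma_1}(u)=w$ for each such $\Gamma$.
Then $M_{1/4}$ is good by (\ref{eqn:vh}).
Every $\sigma\in M_{1/4}$ has $T_\sigma(0)\le0=T_{\sigma_1}(0)$.
The residue of $\sigma/\sigma_1$ at $\rho_0$ is invariant.
Thus its order at $Q$ is even and at least $-1$, hence zero for general $\sigma$.
So $S_\sigma\cap S_0$ has exactly one point reducing to $Q$, which is a $K$-point.
This contradicts Step \ref{stp:II2} and Lemma \ref{lem:Kodaira}(\ref{itm:point}).

If sections of $\cL$ separate the two ends of $\Gamma$, then both eigenvalues occur,
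and the above choice is possible.
Hence in the remaining case the ends lie on one chain of degree zero.
Then $K_\Sigma^2=1$, $\Gamma$ is the whole base locus,
and we can take $A_{\sigma_1}(u)=s:=w-1/2$.
The lattice $M_s$ has the basis $\sigma_0,\sigma_1$, and $-1/2\le\lambda_s<-1/4$.
By Lemma \ref{lem:Kodaira},
a general member of this pencil has $j=-1$ and $1/2\le c<3/4$.
Its Kodaira fibre is thus of type $\mathrm{I}_b^*$ or $\mathrm{IV}$,
and has several components of multiplicity one.
By (\ref{eqn:A}), (\ref{eqn:H}) and (\ref{eqn:vh}),
$v_{1/2-\eta}$ is the only valuation of multiplicity one with $A_s\le0$.
Hence all these components are cut out on a single irreducible surface $P\subset W$,
and the monodromy of the pencil permutes them transitively.
However, the monodromy fixes the component met by the base point of $\system{-K_V}$.
This is a contradiction.
\setcounter{step}{0}
\end{proof}

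Theorem \ref{thm:GE} is now completed.

\section{Multiple fibres}\label{sec:multiple}
In this section we prove Theorem \ref{thm:curve}.
Set $s:=t$ or $s:=7/36$ according to the cases of Theorem \ref{thm:GE},
and let $\sigma\in M_s$ be general.
Since $M_s$ is good and $\lambda_s<1/6$, the curve $S_\sigma$ has no $K$-point.
Take $u_0$ as in Lemma \ref{lem:Kodaira},
with its data $Y_0\supset E_0$, $Y_0'\supset\Sigma_0$ and $g_0$.
From now on we write $m:=k(u_0)$,
and $D$, $B$ for the divisors $D_\sigma$, $D_\beta$ on $\Sigma_0$.
By Lemma \ref{lem:Kodaira}(\ref{itm:nopoint}),
$g_0$ preserves the two-form with poles along $D$, and has no fixed point on $D$.
In particular $m\ge2$.

On the minimal resolution $\tilde\Sigma$ of $\Sigma_0$,
each fixed point has eigenvalues $\zeta,\zeta^{-1}$ for a primitive $m$-th root $\zeta$.
Let $\nu$ be the number of fixed points.
The holomorphic Lefschetz formula reads $\sum|1-\zeta|^{-2}=1$.
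Averaging over Galois conjugates as in \cite{Mu88}, we obtain
$\nu m\prod_{\ell\mid m}(1+1/\ell)=12$, where $\ell$ runs over primes.
If $\nu=1$, then $|1-\zeta|=1$.
Hence
\begin{align}\label{eqn:Lefschetz}
(m,\nu)=(2,4),\ (3,3),\ (4,2),\ (5,2)\textrm{ or }(6,1).
\end{align}

\begin{lemma}\label{lem:zero}
$\lambda_s=0$.
\end{lemma}

\begin{proof}
Consider the image in $Y_0$ of a fixed point of $g_0$.
At this point $(Y_0,E_0)$ is plt, $K_{Y_0}+E_0$ is Cartier and $E_0$ has index $m$.
Hence it is a terminal singularity of index $m$.
By Kawamata's theorem \cite{Km92}, some divisor $P$ over it has discrepancy $1/m$.
Since $(Y_0,E_0)$ is canonical there, $\ord_PE_0=1/m$.
Thus $v=\ord_P$ has multiplicity one and $d_{u_0}(v)=1$.
By (\ref{eqn:A}) for $u_0$, we have $1\le A_s(v)\le\lambda_s+1$.
The lemma follows since $\lambda_s$ is an integer less than $1/6$.
\end{proof}

\begin{lemma}\label{lem:surface}
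The pair $(\Sigma_0,\Delta_\theta:=\theta B+(1-\theta)D)$ is lc for $\theta=m/9$.
\end{lemma}

\begin{proof}
It is lc for small $\theta\ge0$ by the choice of $u_0$.
Suppose that it is not lc for some $\theta<m/9$.

\begin{step}
\itshape
The crepant pull-back of $\theta B$ to $\tilde\Sigma$ is not lc at some fixed point $p$.
\end{step}

Apply Nadel vanishing to the crepant pull-back of $c\Delta_\theta$
for $c$ slightly less than one.
Its multiplier subscheme is supported on the non-lc locus of the pull-back of $\Delta_\theta$,
and has $h^0(\cO)=1$ and $h^1(\cO)=0$.
Thus the locus is a point or a tree of rational curves.
It is invariant, so it contains a fixed point, which is not on the pull-back of $D$.

Contract orbits of disjoint $(-1)$-curves on $\tilde\Sigma$ as long as possible.
We keep the letters $B$ and $D$ for the crepant transforms,
which are effective and $\bQ$-linearly equivalent to $-K$.
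An invariant $(-1)$-curve would give a fixed point on $D$.
Hence each contracted orbit consists of at least two curves,
and the contraction neither creates nor affects a fixed point.
By \cite{Is79}, we arrive at a del Pezzo surface of invariant Picard number one
or at a minimal conic bundle.
It suffices to prove that $\theta B$ is lc at $p$ on this surface.

\begin{step}
\itshape
The case of a del Pezzo surface.
\end{step}

On $\bP^2$ we have $\nu=3$, so $m=3$, and $\frac13B$ is lc.
On $\bP^1\times\bP^1$ we have $\nu=2$ and $m$ is even, so $m=4$, and $\frac12B$ is lc.
Otherwise the invariant Picard group is generated by $-K$.
Then the coefficients of $B$ are at most one.
For $c<1$, the multiplier ideal of $cB$ has finite colength,
which is at most one by Nadel vanishing.
Suppose that $\frac23B$ is not lc at $p$.
Then a divisor $P$ over $p$ with log discrepancy $A$ satisfies $\ord_PB>3A/2$,
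while $\ord_P\mathfrak m_p\le A/2$.
Thus the multiplier ideal does not contain $\mathfrak m_p$ for $c$ close to one,
which is a contradiction.
This suffices since $m\le6$.

\begin{step}
\itshape
The case of a conic bundle.
\end{step}

Every invariant fibre contains a fixed point.
If the fibre is smooth, then $g_0$ acts on it with order $m$,
and $D$ meets it in at most two points, none of them fixed. Hence $m=2$.
If it is singular, then $g_0$ exchanges its components,
so the trace at the node is zero and $m=4$.
Let $f$ be the fibre through $p$, and write $B=af+B'$,
where $B'$ contains no component of $f$.

If $m=2$, then there is no singular fibre by minimality, and the surface is $\mathbb F_e$.
A negative section contains fixed points, so it is not contained in $D$, and $e\le2$.
Thus $a\le4$ and $(B'\cdot f)=2$.
Hence $\theta B$ is lc at $p$ by inversion of adjunction.

If $m=4$, then the action at the node shows that $g_0$ has order two on the base.
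The involution $g_0^2$ fixes a smooth bisection $C$ pointwise,
and $C\subset D$ because $g_0^2$ preserves the two-form.
Suppose that $C$ consists of two sections.
Then $g_0^2$ preserves every component of a fibre,
so by minimality only the two invariant fibres are singular.
The sections are exchanged by $g_0$, and meet different components of these fibres.
Hence they are disjoint $(-1)$-curves, which contradicts minimality.
Thus $C$ is irreducible.
It is not rational since $g_0$ has no fixed point on it, so $C=D$ is elliptic.
The fibres over its four branch points are singular and not invariant.
Hence $D^2=K^2\le2$, and $D$ is nef since it is irreducible and big.
From $0\le(D\cdot B')=K^2-2a$ we obtain $a\le1$.
Since $B'$ has degree one on each component of $f$,
inversion of adjunction shows that $\frac12B$ is lc at $p$.
\setcounter{step}{0}
\end{proof}

Set $b:=A_\beta(u_0)\ge1/m$ and $w:=A_\sigma(u)\le s$.
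By Lemma \ref{lem:surface} and inversion of adjunction \cite{Ka07},
$u_0$ minimises $\theta A_\beta+(1-\theta)A_\sigma$ for $\theta=m/9$.
Comparing the values at $u_0$ and $u$, and using Lemma \ref{lem:zero}, we obtain
\begin{align}\label{eqn:final}
\frac19\le\frac{mb}9\le\max\{t,w\}.
\end{align}
Therefore the next lemma contradicts $t<1/9$, and completes Theorem \ref{thm:curve}.

\begin{lemma}
$w\le t$.
\end{lemma}

\begin{proof}
This is clear if $s=t$.
Suppose that we are in case (\ref{itm:GEb}) of Theorem \ref{thm:GE} and that $t<w\le7/36$.
Since $\sigma_0\in M_s$, we have $0\le A_{\sigma_0}(u_0)\le A_s(u_0)=0$.
Hence $(Y_0',\Sigma_0+S_{\sigma_0})$ is lc, and $u\neq u_0$ is an lc place of it.
The curve $D_0:=S_{\sigma_0}\cap\Sigma_0$ is a semi-stable reduction of $S_{\sigma_0}$,
so it is a cycle.
The special valuation $u$ extends uniquely to the base change.
Its centre is therefore an invariant node or component of $D_0$,
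and contains a fixed point $p$.
As $p\notin D$, we have $d_{u_0}(u)=w$ by (\ref{eqn:A}).

Near $p$, the surface $S_{\sigma_0}$ is defined by the invariant function $z:=\sigma_0/\sigma$.
The point $p$ is an isolated fixed point, so it is a node of $D_0$.
The branches are preserved, because the residue form is invariant.
Hence $Y_0'$ is given by $xy=F(z,\varpi)$,
where $F(z,0)$ has order $r\ge1$ and $x,y,z$ have classes $\alpha,-\alpha,0$.
The minimal resolution has at least $r$ fixed points over $p$.
By (\ref{eqn:Lefschetz}), $r\le4$, and $r=1$ if $m=6$.
If $r=1$, then we can take $1/m\le\alpha\le1-1/m$.

We use the notation of Section \ref{sec:numerical} with $n=1$.
We have $\varphi(h)=rh$ for $h\le1/r$, and $u=v(a,w)$ for some $a$.
Set
\begin{align*}
w_*:=\begin{cases}1/m&\textrm{if }r=1,\\(r-1)/r^2&\textrm{if }r\ge2,\end{cases}
\qquad \kappa:=\min\{1,w_*/w\}.
\end{align*}
The interval $[\kappa a,1-\kappa(rw-a)]$ contains some $a'\equiv\alpha$ modulo $1/r$.
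Indeed, it contains $\alpha$ if $r=1$, and has length at least $1/r$ if $r\ge2$.
The valuation $v:=v(a',1/r)$ satisfies $v\ge\kappa u$ on $x,y,z,\tau$,
and hence on the local ring.
Its multiplicity divides $r$, so that
\begin{align*}
1/r\le A_\beta(v)=b+1/r-v(S_\beta).
\end{align*}
Since $u(S_\beta)=b+w-t$ on $Y_0$, we obtain $\kappa(b+w-t)\le b$.
Therefore $w>w_*$, and by (\ref{eqn:final})
\begin{align*}
w-t\le\Bigl(\frac w{w_*}-1\Bigr)b\le\Bigl(\frac w{w_*}-1\Bigr)\frac{9w}m.
\end{align*}
If $m\le5$, then $w_*\ge3/16$,
so the left-hand side exceeds $11/144$ and the right-hand side is at most $7/216$.
If $m=6$, then $w_*=1/6$,
so the left-hand side exceeds $1/18$ and the right-hand side is at most $7/144$.
Both are impossible.
\end{proof}

\section{Proof of the main theorem and examples}\label{sec:proof}
We recall the results in relative dimension one.
Consider a contraction whose generic fibre is a rational curve,
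with a sub-pair which is $\bQ$-linearly trivial over the base
and which is effective and lc over its generic point.
Let $P$ be a prime divisor on the base.
If all the divisors lying over $P$ have log discrepancy at least $1$,
then $t_P\ge1/2$ by \cite[Theorem 1.10]{HJL22}.
If they have log discrepancy at least $1/2$,
then $t_P\ge1/8$ by \cite[Theorem 1.4]{Ch25}.
The moduli b-divisor is b-semi-ample by \cite[Theorem 8.1]{PS09}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Take a smooth model of $Z$ on which $P$ is a divisor, and a log resolution over it.
Restrict to a general curve which meets $P$ transversally at a point $o$.
We obtain a log Calabi--Yau sub-pair over a germ $o\in Z$ of a curve,
whose vertical log discrepancies are at least one and whose threshold is $t_P$.
Its generic fibre is crepant to a geometrically rational lc pair with effective boundary.
The boundary stays effective when we take the minimal resolution
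and run the minimal model program over $K$.
Hence by \cite{Is79} and Tsen's theorem,
we may assume that the generic fibre $V$ is a smooth del Pezzo surface
or a conic bundle over $\bP^1_K$.

In the first case, the sub-pair is defined by a section $\beta$
with $A_\beta(v)\ge1/k(v)$ and $\min A_\beta=t_P$.
Take a general pluri-anti-canonical section $\beta'$,
and multiply it by a power of $\varpi$ so that $A_{\beta'}\ge1$.
Theorem \ref{thm:curve} applies to $\beta^j\beta'$,
and we obtain $t_P\ge1/9$ by letting $j\to\infty$.

In the second case, apply the canonical bundle formula over $T:=\bP^1\times Z$.
Every prime divisor over $T$ lying over $o$ has threshold at least $1/2$.
For a general effective representative $M_T$ of the moduli part,
the vertical log discrepancies of $(T,B_T+M_T)$ are therefore at least $1/2$.
This sub-pair is effective and lc on the generic fibre of $T\to Z$.
Hence its threshold at $o$ is at least $1/8$, and so is $t_P$.
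\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:main}}]
We may assume that $Z$ is affine.
The system $\system{-NK_X}$ is free for large and divisible $N$.
We apply Theorem \ref{thm:main} to $B$ equal to $1/N$ times a general member.
This gives the first assertion.
The discriminant $B_Z$ is effective, and the moduli part is b-nef by \cite{Am04}.
Hence by the negativity lemma,
the log discrepancy of $Z$ at any $P$ is at least $t_P$.
\end{proof}

The following toric examples are checked by the Reid--Tai criterion \cite[(4.11)]{Re87}.

\begin{example}\label{exl:fibre}
Let $\bmu_9$ act on $\bP^2\times\bC$ with weights $(0,4,7;1)$,
and let $X\to Z=\bC/\bmu_9$ be the quotient.
The three charts are
\begin{align*}
\tfrac19(4,7,1),\qquad\tfrac19(5,3,1),\qquad\tfrac19(2,6,1).
\end{align*}
The last two are Gorenstein, and the ages in the first are $1$, $4/3$ and $5/3$.
Hence $X$ is canonical, and $-K_X$ is ample over $Z$.
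The central fibre has multiplicity $9$, and its threshold is $1/9$.
\end{example}

\begin{example}\label{exl:base}
Let $q$ be a positive integer co-prime to $6$, and set $r:=9q+6$.
Let $\bmu_r$ act on $\bP^2\times\bC^2$ with weights $(0,4q+3,7q+5;1,q)$,
and let $X\to Z=\bC^2/\frac1r(1,q)$ be the quotient.
Then $-K_X$ is ample over $Z$, and two of the three charts are Gorenstein.
Set $\theta:=(q+1)/r=1/9+1/(3r)$.
In the remaining chart, the age of the $k$-th element for $0<k<r$ is
\begin{align*}
\{k\theta+k/3\}+\{k\theta+2k/3\}+\bigl(k/r+\{kq/r\}\bigr).
\end{align*}
The last bracket equals $\{k\theta\}+1$ if $\{k\theta\}<k/r$, and $\{k\theta\}$ otherwise.
If $3\nmid k$, then the age is at least $1+\{3k\theta\}$.
If $k\equiv\pm3$ modulo $9$, then it is at least $3\{k\theta\}>1$.
If $9\mid k$, then $\{k\theta\}=k/(3r)<k/r$, and the age again exceeds one.
Hence $X$ is canonical.
The base $Z$ has a divisor of log discrepancy $\theta$,
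which tends to $1/9$ as $q\to\infty$.
\end{example}

\end{document}
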